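\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\GKdim}{GKdim}

\begin{document}

\title[Gelfand--Kirillov dimension of Leavitt path algebras]
{A Short Computation of the Gelfand--Kirillov Dimension of a Leavitt Path Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Alahmadi, Alsulami, Jain and Zelmanov on the growth of Leavitt
path algebras is deduced from one telescoping sum, without Gr\"obner--Shirshov
bases.
\end{abstract}

\maketitle

\section{Introduction}

The growth of the Leavitt path algebra \cite{AA,AMP} of a finite graph was
determined in \cite{AAJZ}. The proof there obtains a basis from the
Composition-Diamond Lemma, sorts its elements into cases according to the cycles
they pass through, and constructs two families of elements for the lower bounds.
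Preusser \cite{P} recovers the theorem from a count of normal words in weighted
Leavitt path algebras. Ko\c{c} and \"Ozayd{\i}n \cite{KO} use a basis adapted to
graphs with disjoint cycles and a height function on sinks and cycles.

Here we filter the algebra by the \emph{larger} of the lengths of $p$ and $q$ in
a monomial $pq^*$, and we lengthen monomials instead of shortening them. We
(i) write down a basis of each term of this filtration, (ii) observe that the
dimensions telescope, and (iii) read off the upper and lower bounds together from
the number of paths ending at a vertex. No rewriting theory is needed, and the
count of monomials is not divided into cases.

Several ingredients are old. In degree zero, Theorem~\ref{basis} is the familiar
system of matrix units from \cite[proof of Theorem 5.3]{AMP}; we use the same idea
in every degree. The module in Section~2 is standard (compare \cite{C}).
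Lemmas~\ref{exp} and~\ref{count} are forms of Ufnarovskij's growth criterion for
graphs \cite{U}, and their arguments have counterparts in \cite{AAJZ}. An exact
count for the usual length filtration appears in \cite{BS}. All the ingredients
we use are proved below.

\section{Definitions and Terminology}

Throughout, $F$ is a field and $\Gamma=(V,E,s,r)$ is a nonempty finite directed
graph, in which an edge $e$ goes from $s(e)$ to $r(e)$. We write $S$ for the set
of \emph{sinks}, the vertices that emit no edge. A path $p=e_1\cdots e_n$, where
$r(e_i)=s(e_{i+1})$, has length $|p|=n$, source $s(p)=s(e_1)$ and range
$r(p)=r(e_n)$. Vertices count as paths of length $0$. A \emph{cycle} is the
subgraph traced by a path $e_1\cdots e_n$, $n\ge1$, with $r(e_n)=s(e_1)$ and with
$s(e_1),\dots,s(e_n)$ distinct.

The algebra $L(\Gamma)$ has generators $v\in V$ and $e,e^*$ for $e\in E$, subject to
\begin{enumerate}
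\item[(R1)] $vw=\delta_{v,w}v$ for $v,w\in V$;
\item[(R2)] $s(e)e=e=er(e)$ and $r(e)e^*=e^*=e^*s(e)$ for $e\in E$;
\item[(R3)] $e^*f=\delta_{e,f}r(e)$ for $e,f\in E$;
\item[(R4)] $v=\sum_{s(e)=v}ee^*$ for $v\in V\setminus S$.
\end{enumerate}
Put $v^*=v$ and $(e_1\cdots e_n)^*=e_n^*\cdots e_1^*$. We need three elementary facts.

\smallskip
(a) By (R1)--(R3), $p^*p=r(p)$, and $p^*p'=0$ if neither of the paths $p,p'$ is an
initial segment of the other. By the same relations, a product of $n$ generators
is $0$ or equals $pq^*$ for paths with $r(p)=r(q)$ and $|p|+|q|\le n$.

\smallskip
(b) The relations are homogeneous for $\deg v=0$, $\deg e=1$, $\deg e^*=-1$. So
$L(\Gamma)$ is $\mathbb Z$-graded, and $pq^*$ has degree $|p|-|q|$.

\smallskip
(c) Every vertex is nonzero in $L(\Gamma)$. To see this, take the vector space
whose basis consists of the maximal paths, that is, the infinite paths
$e_1e_2\cdots$ and the paths ending at a sink. Let $v$ fix those starting at $v$,
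let $e$ prefix the edge $e$ to those starting at $r(e)$, and let $e^*$ delete the
first edge from those beginning with $e$. In all other cases the result is $0$.
Relations (R1)--(R3) are immediate, and (R4) says that a maximal path starting at
a non-sink has exactly one first edge. Each vertex is the source of a maximal
path, so it acts as a nonzero operator.

\section{A Basis of the Space $W_n$}

For $n\ge0$ let
\[
W_n=\operatorname{Span}\{\,pq^* : r(p)=r(q),\ |p|\le n,\ |q|\le n\,\},
\qquad g(n)=\dim W_n .
\]
Let $b_v(n)$ be the number of paths of length at most $n$ that end at $v$, with
$b_v(-1)=0$.

\begin{theorem}\label{basis}
A basis of $W_n$ is given by the elements $pq^*$, indexed by the pairs of paths
$(p,q)$ with $r(p)=r(q)$ such that either

{\rm(i)} $\max(|p|,|q|)=n$, or

{\rm(ii)} $\max(|p|,|q|)<n$ and $r(p)$ is a sink.

\noindent Consequently,
\begin{equation}\label{dim}
g(n)=\sum_{v\in V}\bigl(b_v(n)^2-b_v(n-1)^2\bigr)+\sum_{w\in S}b_w(n-1)^2 .
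\end{equation}
\end{theorem}

\begin{proof}
If $\max(|p|,|q|)<n$ and $r(p)$ is not a sink, then (R4) gives
$pq^*=\sum_{s(e)=r(p)}(pe)(qe)^*$, which raises the maximum by one. Repeating
this, we see that the listed elements span $W_n$.

Suppose that $\sum\alpha_{p,q}\,pq^*=0$, with $\alpha_{p,q}\in F$ and the sum over
listed pairs. By (b) we may assume that $|p|-|q|$ is the same for all pairs in the
sum. Let $(p,q)$ and $(p',q')$ be two of them. If $p$ were a proper initial
segment of $p'$, then $r(p)$ would not be a sink, so $\max(|p|,|q|)=n$. But
$|p'|>|p|$ forces $|q'|>|q|$, so $\max(|p'|,|q'|)>n$, which is impossible. For the
same reason $q$ is not a proper initial segment of $q'$. As the two pairs were
arbitrary, (a) gives $p^*p'=\delta_{p,p'}r(p)$ and $(q')^*q=\delta_{q,q'}r(q)$.
Multiplying the sum by $p^*$ on the left and by $q$ on the right therefore leaves
$\alpha_{p,q}\,r(p)=0$. By (c), $\alpha_{p,q}=0$.

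The two sums in \eqref{dim} count the pairs of types (i) and (ii).
\end{proof}

\section{Growth of Leavitt Path Algebras}

Let $X^n$ be the span of the products of at most $n$ of the generators $v,e,e^*$.
The algebra has \emph{polynomially bounded growth} if $\dim X^n$ is bounded by a
polynomial in $n$, and
\[
\GKdim L(\Gamma)=\limsup_{n\to\infty}\frac{\ln\dim X^n}{\ln n}
\]
(see \cite{KL}). By (a), $X^n\subseteq W_n\subseteq X^{2n}$ for $n\ge1$, so in both
definitions $\dim X^n$ may be replaced by $g(n)$. We write $f(n)\asymp h(n)$ if
$f(n)/h(n)$ lies between two positive constants for all $n\ge1$.

\begin{lemma}\label{exp}
If some vertex lies on two different cycles, then $g$ is not polynomially bounded.
\end{lemma}

\begin{proof}
Let $p\ne q$ be the paths that go once around the two cycles from that vertex.
The paths $pq$ and $qp$ have the same length $m$. They are different, since their
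initial segments up to the first return to the vertex are $p$ and $q$. So the
products of $k$ factors, each equal to $pq$ or $qp$, are $2^k$ different paths of
length $km$. They belong to the basis of $W_{km}$ in Theorem~\ref{basis}, whence
$g(km)\ge2^k$.
\end{proof}

Suppose now that the cycles of $\Gamma$ are pairwise disjoint, that is, no two of
them share a vertex. Call an edge \emph{transient} if it lies on no cycle. Then
\begin{equation}\label{noreturn}
\text{if $e$ is transient, no path leads from $r(e)$ to $s(e)$,}
\end{equation}
since a shortest such path would form a cycle with $e$. Let $d(v)$ be the largest
number of cycles met by a path ending at $v$.

\begin{lemma}\label{count}
If the cycles of $\Gamma$ are pairwise disjoint, then $b_v(n)\asymp n^{d(v)}$ for
every vertex $v$.
\end{lemma}

\begin{proof}
Cut a path ending at $v$ at its transient edges $f_1,\dots,f_m$, writing it as
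$p_0f_1p_1\cdots f_mp_m$. Consecutive edges of $p_i$ lie on cycles with a common
vertex, hence on the same cycle. So each $p_i$ of positive length runs along the
unique cycle through $r(p_i)$. Therefore the whole path is determined by $v$, the
list $f_1,\dots,f_m$ and the lengths $|p_i|$. By \eqref{noreturn} the $f_i$ are
distinct, so there are finitely many possible lists. Again by \eqref{noreturn},
different $p_i$ cannot run along the same cycle, so at most $d(v)$ of the lengths
are nonzero. Hence $b_v(n)=O(n^{d(v)})$.

Conversely, fix a path $p$ that ends at $v$ and meets $d(v)$ cycles. At its first
visit to each of them, insert between $0$ and $l$ full turns around that cycle.
The resulting paths are all different, as one sees by counting their edges on each
cycle. Thus $b_v(|p|+l|E|)\ge(l+1)^{d(v)}$ for all $l\ge0$. Since $b_v$ is positive
and nondecreasing, this gives the lower bound.
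\end{proof}

Following \cite{AAJZ}, call distinct cycles $C_1,\dots,C_k$ a \emph{chain of length
$k$} if a path leads from $C_i$ to $C_{i+1}$ for each $i<k$. An \emph{exit} of the
chain is an edge that starts on $C_k$ and does not belong to $C_k$. Let $d_1$ be
the greatest length of a chain, and $d_2$ the greatest length of a chain with an
exit; each is $0$ if there is no such chain. The cycles met by a path form a
chain, in the order of first visit. Conversely, the cycles of any chain are met by
a single path, which may be taken to end at any vertex of $C_k$, because one can
travel along a cycle between any two of its vertices. Hence $d_1=\max_v d(v)$.

\begin{theorem}[{\cite[Theorem 5]{AAJZ}}]
For a finite graph $\Gamma$ and any field $F$:

{\rm(1)} the growth of $L(\Gamma)$ is polynomially bounded exactly when the cycles
of $\Gamma$ are pairwise disjoint;

{\rm(2)} in that case $\GKdim L(\Gamma)=\max(2d_1-1,\,2d_2)$.
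\end{theorem}

\begin{proof}
By Lemma~\ref{exp} we may assume that the cycles are disjoint. Put
$G(n)=g(0)+\dots+g(n)$. When \eqref{dim} is summed, its first part telescopes, and
Lemma~\ref{count} gives
\[
G(n)=\sum_{v\in V}b_v(n)^2+\sum_{w\in S}\sum_{k=0}^{n-1}b_w(k)^2
\;\asymp\; n^{2d_1}+\sum_{w\in S}n^{2d(w)+1}\;\asymp\; n^{D+1},
\]
where $D$ is the largest of the numbers $2d_1-1$ and $2d(w)$, $w\in S$. Since $g$
is nondecreasing, $G(n)/(n+1)\le g(n)\le G(2n)/n$. So $g(n)\asymp n^D$, which
proves (1) and shows that $\GKdim L(\Gamma)=D$.

It remains to see that $D=\max(2d_1-1,2d_2)$. Since $d(w)\le d_1$ and $d_2\le d_1$,
it suffices to show that $d(w)=d_1$ for some sink $w$ if and only if $d_2=d_1$. If
$d_1=0$, then $\Gamma$ has no cycle, hence has a sink, and both conditions hold.
Let $d_1>0$. A path that meets $d_1$ cycles and ends at a sink has to leave the
last of them, so $d_2=d_1$. Conversely, if $d_2=d_1$, take a path that meets all
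the cycles of a chain of length $d_1$ and then takes an exit $e$. The edge $e$ is
transient, because the cycles are disjoint. From $r(e)$ we can reach no cycle of
the chain, by \eqref{noreturn}, and no other cycle, by the maximality of $d_1$. As
$\Gamma$ is finite, continuing the path brings us to a sink $w$, and $d(w)=d_1$.
\end{proof}

\end{document}
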